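\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Long-time asymptotic behavior of the $b$-family equation in the ramp--cliff regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of solutions of the Cauchy problem
\[
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},\qquad m(0,x)=m_0(x),
\]
for every $-1<b<1$. The momentum $m_0$ is a Schwartz function of arbitrary size which is positive on an interval, zero outside it, and monotone near its left end. For $b\neq0$ we work in the scale
\[
dy=m^{1/b}(dx-u\,dt),
\]
where two conservation laws combine into a Lyapunov functional. With $M=\int m_0\,dx$, both $u$ and $m$ approach in $L^1(\R)$ the ramp $x/((1+b)t)$ on $0<x<\sqrt{2(1+b)Mt}$. Ahead of the ramp, $u$ is an exponential cliff up to an error smaller than any power of $t^{-1}$. This proves, for such data, the ramp--cliff asymptotics observed numerically by Holm and Staley in 2003. The equation is reversible and is not integrable in this range, yet it selects the entropy solution of the inviscid Burgers equation.
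\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of solutions of the $b$-family equation
\begin{align}
&u_t-u_{txx}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},\label{eq}\\
&u(0,x)=u_0(x),\qquad x\in\R,\quad -1<b<1.
\end{align}
In terms of the momentum $m=u-u_{xx}$, equation \eqref{eq} reads
\begin{equation}\label{mom}
m_t+um_x+bu_xm=0 .
\end{equation}
The family was studied by Degasperis, Holm and Hone \cite{DHH} and by Holm and Staley \cite{HS1,HS2}. It has a Hamiltonian structure and peakon solutions $ce^{-|x-ct|}$ for every $b$. Its integrable members are the Camassa--Holm equation ($b=2$) and the Degasperis--Procesi equation ($b=3$).

The simulations of Holm and Staley showed three kinds of long-time behavior. For $b>1$ a pulse splits into peakons. For $b<-1$ it splits into stationary pulses called leftons. For $-1<b<1$ it spreads into a ramp proportional to $x/t$, which ends in an exponential cliff.

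There are rigorous results in the first two regimes. Eckhardt and Teschl proved the splitting into peakons for $b=2$ \cite{ET}. Molinet obtained a rigidity theorem for $b\ge1$ and the asymptotic stability of peakons for $b=3$ \cite{Mol}. The orbital stability of peakons in the $b$-family is treated in \cite{Orb}. Hone and Lafortune proved that leftons are orbitally stable \cite{HL}, and Wu, Liu and Wang established their asymptotic stability \cite{WLW}.

The third regime was examined again by Charalampidis, Parker, Kevrekidis and Lafortune \cite{CPKL}, who found spectral instability of peakons and confirmed the ramp and cliff numerically. For $b=0$, Bhat and Fetecau \cite{BF} and Norgard and Mohseni \cite{NM} studied the related limit in which the length scale of $(1-\partial_x^2)^{-1}$ tends to zero and the data are fixed. We know of no proof of ramp--cliff asymptotics for any $b$.

The expected limit is the N-wave of $u_t+(1+b)uu_x=0$ \cite{Lax}:
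\begin{equation}\label{N}
N(t,x)=\frac{x}{(1+b)t}\,\mathbf 1_{[0,L(t)]}(x),\qquad L(t)=\sqrt{2(1+b)Mt},\qquad M=\int_\R m_0\,dx .
\end{equation}
The difficulty is that \eqref{eq} has no dissipation and is invariant under $(t,x)\mapsto(-t,-x)$. It has traveling waves which never spread, and for $b\ne0$ it is dispersive on any positive background. One must therefore exclude both rising shocks and persistent oscillations. We do so under the following assumption.

\medskip
\noindent{\bf (H)} {\it The momentum $m_0\in\mathcal S(\R)$ is nonnegative. The set $I=\{m_0>0\}$ is a nonempty interval $(a_-,a_+)$, possibly unbounded. For some $a_0\in I$, $m_0$ is nondecreasing on $(-\infty,a_0]$.}
\medskip

There is no restriction on the size of $m_0$ or on its number of humps. We prove that $\|m(t)-N(t)\|_{L^1}\to0$ and that the ramp ends in a cliff at $X(t)\sim L(t)$. The regions are sketched in Figure~\ref{fig}, and the precise statement is Theorem~\ref{main} in Section~\ref{s6}.

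\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[blue!12] (0,0) parabola (4,2.6) -- (0,2.6) -- cycle;
\draw[->] (-2,0)--(6,0) node[right] {$x$};
\draw[->] (0,0)--(0,3) node[above] {$t$};
\draw[red,thick] (0,0) parabola (4,2.6) node[right] {\footnotesize $x=X(t)$};
\node at (1.5,1.8) {\footnotesize ramp};
\node at (4.6,0.8) {\footnotesize exponential cliff};
\end{tikzpicture}
\caption{\footnotesize The space-time regions for $-1<b<1$.}\label{fig}
\end{figure}

Our change of scale parallels the work of Yang and Fan on the Novikov equation \cite{YF}, which builds on \cite{BSZ,DZ,MM}. They pass to the scale defined by a conserved power of the momentum, isolate the singular points of the transformed problem by cutoffs, and estimate the remaining contributions separately. We use the analogous scale $dy=m^{1/b}(dx-u\,dt)$. Their Riemann--Hilbert problem and $\bar\partial$ estimates have no counterpart here, and we replace them by a Lyapunov functional.

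Several ingredients are known. The scale $y$ and the two conserved densities that we use appear in \cite{DHH}. Pairing two conservation laws in a double integral is a device going back to Glimm and Bony \cite{Gl,Bo}. Our treatment of the cliff completes a square in the manner of Bogomol'nyi \cite{Bog}, and our treatment of the ramp is related to the relative entropy method \cite{Da}. The new point is that the pairing has an explicit time derivative, and that the ramp and the cliff together attain equality in all the resulting estimates.

In Section~\ref{s2} we introduce the scale $y$ and the interaction functional. Section~\ref{s3} removes the two ends of $I$, where this functional is singular, and defines a cut which follows the cliff. Section~\ref{s4} gives two sharp inequalities for the region behind the cut. In Section~\ref{s5} we add the contribution from the cliff and obtain the Lyapunov estimate. Section~\ref{s6} derives the asymptotics and treats the simpler case $b=0$.

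\section{Conservation laws and the new scale}\label{s2}

Throughout, (H) holds and $\gamma=1-b\in(0,2)$. The positive constants $c,C$ depend on $b$ and $m_0$, and on a subscript when one is shown. Estimates involving a time-dependent label are asserted for all sufficiently large $t$.

\subsection{Characteristics}

We use the following result of Gui, Liu and Tian \cite{GLT}, recalled in \cite[Proposition 2.1]{Mol}. If $u_0\in H^s(\R)$ with $s>3/2$, and $0\le m_0\in L^1$, then \eqref{eq} has a unique global solution in $C(\R;H^s)\cap C^1(\R;H^{s-1})$, its momentum is nonnegative, and $\int m\,dx=M$. Under (H) the solution is therefore smooth. Set
\[
G(t,x)=\int_{-\infty}^xm\,dx',\qquad F=M-G,\qquad A=u+u_x,\qquad B=u-u_x .
\]
Since $u=\frac12e^{-|x|}*m$, we have $A=\int_x^\infty e^{x-x'}m\,dx'$ and $B=\int_{-\infty}^xe^{x'-x}m\,dx'$. Hence
\begin{equation}\label{AB}
0\le A\le F,\qquad 0\le B\le G,\qquad |u_x|\le u\le M/2 .
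\end{equation}

Let $q(t,a)$ solve $q_t=u(t,q)$ with $q(0,a)=a$. We call $a$ a label and write $g[t,a]=g(t,q(t,a))$. A dot on a function of $(t,a)$ is the time derivative at fixed label. From \eqref{mom} and $(\log q_a)^{\displaystyle\cdot}=u_x$ we get
\begin{equation}\label{lag}
m\,q_a^b=m_0,\qquad (q+\log q_a)^{\displaystyle\cdot}=A,\qquad (q-\log q_a)^{\displaystyle\cdot}=B .
\end{equation}
Thus $m\,dx=m_0q_a^\gamma\,da$. Using $2mu_x=(u^2-u_x^2)_x$, we find
\begin{equation}\label{Gdot}
\dot G=\frac\gamma2AB\ge0 .
\end{equation}
At fixed $x$ this identity becomes
\begin{equation}\label{flux}
-G_t=\frac{1+b}2u^2+\frac{3-b}2u_x^2-\frac12(u^2)_{xx}.
\end{equation}

\subsection{A Hamilton--Jacobi inequality}

Let $\phi_\ell(x)=(2\ell)^{-1}e^{-|x|/\ell}$ and $G_\ell=\phi_\ell*G$. Fix $\ell_0\ge1$ with $\ell_0^2(1+b)>1$.

\begin{lemma}\label{HJ}
For $\ell\ge\ell_0$,
\begin{equation}\label{hj}
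\partial_tG_\ell+c_\ell(\partial_xG_\ell)^2\le0,\qquad c_\ell=\frac{1+b-\ell^{-2}}{2(1+\ell^{-1})^2}.
\end{equation}
Consequently, for all $x,x_*\in\R$ and $t>0$,
\begin{equation}\label{hl}
G_\ell(t,x)\le G_\ell(0,x_*)+\frac{(x-x_*)^2}{4c_\ell t}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi_\ell*g_{xx}=\ell^{-2}(\phi_\ell*g-g)$. Hence \eqref{flux} and Jensen's inequality give
\[
-\partial_tG_\ell\ge\tfrac12(1+b-\ell^{-2})(\phi_\ell*u)^2 .
\]
Since $|u_x|\le u$, we have $u(x')\ge u(x)e^{-|x-x'|}$, and so $u\le(1+\ell)\phi_\ell*u$. Therefore
\[
0\le\partial_xG_\ell=(1-\ell^{-2})\phi_\ell*u+\ell^{-2}u\le(1+\ell^{-1})\phi_\ell*u .
\]
This proves \eqref{hj}. Along a line of speed $v$ the derivative of $G_\ell$ is at most $v^2/(4c_\ell)$, which gives \eqref{hl}.
\end{proof}

\begin{corollary}\label{tails}
For every $j>0$ and $t\ge0$,
\begin{equation}\label{tail}
G(t,x)\le C_j|x|^{-j}\quad(x\le-1),\qquad F(t,x)\le C_jx^{-j}\quad(x\ge Mt+1).
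\end{equation}
Moreover, $q(t,a)\ge c\sqrt t-C$ for all labels with $G(0,a)\ge M/2$.
\end{corollary}
\begin{proof}
Since $G$ is nondecreasing in $x$, we have $G\le2G_{\ell_0}$. The first bound follows from \eqref{hl} with $x_*=x$. For the second, \eqref{Gdot} and $u\le M/2$ give $F(t,x)\le F(0,x-Mt/2)$.

Now choose $x_*$ with $2G_{\ell_0}(0,x_*)\le M/4$. If $G(0,a)\ge M/2$, then $G[t,a]\ge M/2$, so \eqref{hl} gives $|q(t,a)-x_*|\ge c\sqrt t$. Also $q(t,a)\ge a\ge-C$.
\end{proof}

\subsection{The new scale and the interaction functional}

Suppose that $b\neq0$, and put $r=1/|b|>1$. On $I$ define the scale $y$ by $dy=m_0^{1/b}da$. When $b>0$ we normalize it by $y(a_-)=0$. By \eqref{lag}, $dy=m^{1/b}dx$ at each fixed time. Set
\[
V=x_y=m^{-1/b},\qquad \theta=\log V,\qquad E=V^2+\theta_y^2,\qquad f=2Vu-\frac2\gamma V^\gamma .
\]
Then $G_y=Vm=V^\gamma$, $\dot V=u_y$, $\dot\theta=u_x$ and $\dot\theta_y=V(u-m)$. Direct differentiation gives
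\begin{equation}\label{cons}
\dot E=f_y,\qquad \partial_y\Big(\frac2\gamma G-\frac2bu_x\Big)=-\frac fb,\qquad (q+\theta)^{\displaystyle\cdot}=A .
\end{equation}

We thus have two conserved measures, $dy$ and $E\,dy=m^{-1/b}(1+\theta_x^2)\,dx$. We name them according to the sign of $b$:
\[
(P\,dx,\,R\,dx)=\begin{cases}(dy,\ E\,dy),&b>0,\\ (E\,dy,\ dy),&b<0.\end{cases}
\]
In both cases
\begin{equation}\label{PR}
P\ge m^r,\qquad R\ge m^{-r},\qquad PR=1+\theta_x^2 .
\end{equation}
For $a\in I$, let $\Pi[t,a]$ be the integral of $P\,dx$ over the labels in $(a_-,a)$.

\begin{proposition}\label{inter}
The function $\Pi$ is finite, with $\dot\Pi=0$ if $b>0$ and $\dot\Pi=f$ if $b<0$. There is a smooth function $\E$ on $[0,\infty)\times I$ such that
\begin{equation}\label{dE}
\E_x=r\Pi R,\qquad \dot\E=\frac2\gamma G-\frac2bu_x+\begin{cases}ryf,&b>0,\\0,&b<0,\end{cases}
\end{equation}
and, for every $\epsilon>0$,
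\begin{equation}\label{E0}
-C_\epsilon m_0(a)^{-\epsilon}\le\E[0,a]\le0\qquad(a_-<a\le a_0).
\end{equation}
\end{proposition}
\begin{proof}
For $a\le a_0$, the supremum of $m_0$ on $(-\infty,a]$ is $m_0(a)$. On this half-line we apply the Landau--Kolmogorov inequality
\[
\|g'\|_\infty\le C_j\|g\|_\infty^{1-1/j}\|g^{(j)}\|_\infty^{1/j}.
\]
It shows that $1+\theta_x^2\le C_\epsilon m_0^{-\epsilon}$ on $(a_-,a_0]$ at $t=0$. Every positive power of $m_0$ is integrable. By monotonicity we obtain $\Pi[0,a]\le C_\epsilon m_0(a)^{r-\epsilon}$ for small $\epsilon$. Hence $\Pi R\le C_\epsilon m_0^{-2\epsilon}$ and
\[
\int_a^{a_0}\Pi R\,dx\le C_\epsilon m_0(a)^{-3\epsilon}\qquad(t=0).
\]
Defining $\E[0,a]=r\int_{a_0}^a\Pi R\,dx$, we get \eqref{E0}.

If $b>0$, then $\Pi=y$. If $b<0$, then $V=m^r\le m_0^re^{Mt}$, so $f\to0$ as $a\downarrow a_-$, uniformly on bounded time intervals. Integrating $\dot E=f_y$ shows that $\Pi$ stays finite and that $\dot\Pi=f$.

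Define $\E$ for $t>0$ by the second equation in \eqref{dE}. By \eqref{cons}, $\partial_y\dot\E$ equals $ryf_y=(ryE)^{\displaystyle\cdot}$ for $b>0$, and equals $rf=r\dot\Pi$ for $b<0$. So the first equation in \eqref{dE}, which holds at $t=0$, holds for all $t$.
\end{proof}

The function $\E$ is a renormalized version of $r\iint_{x'<x}P(x')R(x)\,dx'dx$. It is increasing in the label.

\section{Cutoffs at the singular ends}\label{s3}

\subsection{A label at the front}

This subsection applies to all $-1<b<1$.

\begin{proposition}\label{front}
There is a label $a_1\in(a_0,a_+)$ such that $X(t)=q(t,a_1)$ satisfies, for every $j$,
\begin{gather*}
c\sqrt t-C\le X(t)\le C(1+t),\\
F(t,X(t))\le C_j(1+t)^{-j},\qquad q_a(t,a_1)\le Ce^{-X(t)} .
\end{gather*}
\end{proposition}
\begin{proof}
Take $a_1>a_0$ with $G(0,a_1)\ge M/2$. The bounds on $X$ follow from Corollary~\ref{tails} and \eqref{AB}. Put $S(t)=\int_0^tF[s,a_1]\,ds$. For $a\ge a_1$, \eqref{AB} and \eqref{lag} give
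\[
\log q_a(t,a)=\int_0^tA[s,a]\,ds-(q(t,a)-a)\le S(t)-(X(t)-a)_+ .
\]
Since $m\,dx=m_0q_a^\gamma da$, it follows that $S'\le e^{\gamma S}\Phi$, where
\[
\Phi(t)=\int_{a_1}^\infty m_0(a)\,e^{-\gamma(c\sqrt t-C-a)_+}\,da .
\]
We have $\int_0^\infty\Phi\,dt\le C\int_{a_1}^\infty(1+a^2)m_0\,da$, with $C$ independent of $a_1$. Choose $a_1$ so close to $a_+$ that $\gamma\int_0^\infty\Phi\,dt\le1/2$. Then $(e^{-\gamma S})'\ge-\gamma\Phi$ implies $e^{\gamma S}\le2$. Thus $F[t,a_1]\le2\Phi(t)$, and $\Phi$ decays faster than every power of $t$. The bound on $q_a(t,a_1)$ follows from the first display.
\end{proof}

\subsection{A label at the rear}

From here to the end of Section~\ref{s5} we assume $b\ne0$.

\begin{proposition}\label{rear}
There is $K>0$ such that, for each large $t$, some label $a^\flat=a^\flat(t)\in(a_-,a_0)$ satisfies
\[
G[t,a^\flat]\le Ct^{-2},\qquad \E[t,a^\flat]\ge-C\sqrt t,\qquad y(a_1)-y(a^\flat)\le Ct^K .
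\]
\end{proposition}
\begin{proof}
If $a\le a_0$ and $\Pi[t,a]\le Ct^{-4r}$, then \eqref{tail}, \eqref{PR} and H\"older's inequality give
\begin{equation}\label{small}
G[t,a]\le G(t,-t)+\Pi[t,a]^{1/r}(Ct)^{1-1/r}\le Ct^{-2}.
\end{equation}
By \eqref{Gdot}, the same bound holds for $G[s,a]$ with $s\le t$.

\smallskip
\noindent$\blacktriangleright$ For $b>0$, let $y_0=t^{-4r}$, and let $a'$ and $a^\flat$ be the labels with $y=y_0$ and $y=2y_0$. The first claim is \eqref{small}, and the third is clear. Since $y_0\le Mm_0(a')^{r-1}$, we have $m_0(a')\ge ct^{-4r/(r-1)}$. Hence $\E[0,a']\ge-C\sqrt t$ by \eqref{E0}, and $a^\flat-a'\le M/m_0(a')\le t^C$. Now \eqref{dE} yields, for $a\in[a',a^\flat]$,
\[
\E[t,a]\ge-C\sqrt t-2r\log q_a(t,a)-\frac{4ry_0}\gamma\int_0^tG_y[s,a]\,ds .
\]
Average this over $y\in[y_0,2y_0]$. By \eqref{small}, the last term contributes at least $-Ct^{-1}$. Since $q_a=Vm_0^r\le CV$, Jensen's inequality bounds the average of $\log q_a$ above by
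\[
C+\log\frac{q(t,a^\flat)-q(t,a')}{y_0}\le C\log t .
\]
The second claim follows because $\E$ is increasing in the label.

\smallskip
\noindent$\blacktriangleright$ For $b<0$, choose $a^\flat$ with $m_0(a^\flat)=\mu:=t^{-(4r+1)/(r-1)}$. The function $m_0$ is Lipschitz, so $m_0\le2\mu$ on $[a^\flat,a^\flat+c\mu]$. Together with monotonicity this gives
\[
c\mu^{1-r}\le y(a_0)-y(a^\flat)=\int_{a^\flat}^{a_0}m_0^{-r}da\le M\mu^{-1-r},
\]
which proves the third claim. We have $|\dot\E|\le C$, and $\E[0,a^\flat]\ge-C\sqrt t$ by \eqref{E0}. Since $\E_y=r\Pi$ and $\Pi$ is increasing in the label,
\[
r\Pi[t,a^\flat]\,\big(y(a_0)-y(a^\flat)\big)\le\E[t,a_0]-\E[t,a^\flat]\le Ct .
\]
Thus $\Pi[t,a^\flat]\le Ct^{-4r}$, and \eqref{small} applies. Finally, $u_x\ge-B/2\ge-G/2$. Hence $\dot\E[s,a^\flat]\ge-Ct^{-2}$ for $s\le t$, which proves the second claim.
\end{proof}

\subsection{A cut which follows the cliff}

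Fix $n$ with $n\min(1,\gamma)\ge K+r+2$. By Proposition~\ref{front}, $V[s,a_1]<s^{-n}$ for all large $s$. Define
\[
\alpha(t)=\sup\{a\in(a_-,a_1]:\ V[s,a]\ge s^{-n}\text{ for some }s\ge t\}.
\]
The labels between $\alpha(t)$ and $a_1$ are those which remain compressed after time $t$.

\begin{proposition}\label{cut}
For large $t$, the function $\alpha$ is well defined and nonincreasing, and $\alpha(t)>a^\flat(t)$. At the point $[t,\alpha(t)]$,
\begin{equation}\label{atcut}
F\le Ct^{-2},\qquad 0\le X-q\le Ct^{-2},\qquad |f|\le Ct^{-r-2},\qquad \theta\ge-C\log t .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $V[t,\cdot]<t^{-n}$ on $(a^\flat,a_1]$. Then these labels carry mass $\int V^\gamma dy\le Ct^{K-n\gamma}$. By Propositions~\ref{front} and~\ref{rear}, the total mass would be $O(t^{-2})$, which is false. Hence $\alpha(t)$ exists and exceeds $a^\flat(t)$. Monotonicity follows from the definition. On $[\alpha(t),a_1]$ we have $V[t,\cdot]\le t^{-n}$. Since $G_y=V^\gamma$ and $q_y=V$, this gives the first three bounds.

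For the last bound, let $T>t$. Let $\alpha_T$ be the largest label $a\le a_1$ with $V[s,a]\ge s^{-n}$ for some $s\in[t,T]$. Then $a^\flat(t)<\alpha_T<a_1$, and $\alpha_T\uparrow\alpha(t)$ as $T\to\infty$. By continuity, $V[s,a]\le s^{-n}$ on $[t,T]\times[\alpha_T,a_1]$. As above, for $s\in[t,T]$,
\[
A[s,\alpha_T]\le F[s,\alpha_T]\le Cs^{-2},\qquad X(s)-q(s,\alpha_T)\le C .
\]
Choose $s\in[t,T]$ with $V[s,\alpha_T]=s^{-n}$. Integrating $(q+\theta)^{\displaystyle\cdot}=A$ from $t$ to $s$, we obtain
\[
\theta[t,\alpha_T]\ge X(s)-X(t)-n\log s-C .
\]
If $s\le t^3$, the right side is at least $-C\log t$, because $X$ is increasing. If $s>t^3$, it is at least $c\sqrt s-Cs^{1/3}-n\log s-C\ge-C$. Now let $T\to\infty$.
\end{proof}

We will differentiate along the cut by the following rule. If $g[t,a]$ is $C^1$ and nondecreasing in $a$, then for large $t'<t$,
\begin{equation}\label{chain}
g[t,\alpha(t)]-g[t',\alpha(t')]\le\int_{t'}^t\dot g[s,\alpha(s)]\,ds .
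\end{equation}
To see this, take a partition $(t_i)$ of $[t',t]$ and use $g[t_{i+1},\alpha(t_{i+1})]\le g[t_{i+1},\alpha(t_i)]$. Then refine the partition. Dominated convergence applies because $\alpha$ is monotone and takes values in the compact interval $[\alpha(t),a_1]\subset I$.

\section{Contribution from the ramp}\label{s4}

We measure the width of the region behind the cliff by
\[
W(t)=\int_{-\infty}^{X(t)}(G/M)^{r/2}dx .
\]
For the profile \eqref{N} this width is $L/(r+1)$.

\subsection{A convexity inequality}

Let $x_0=q(t,a^\flat(t))$ and $x_1=q(t,\alpha(t))$. On $[x_0,x_1]$ we have $m>0$, so we may use the variable
\begin{equation}\label{xi}
\xi=\Big(\frac{G(t,x)-G(t,x_0)}{G(t,x_1)-G(t,x_0)}\Big)^{1/2}\in[0,1],\qquad \sigma(\xi)=\frac1L\frac{dx}{d\xi}.
\end{equation}
The ramp corresponds to $\sigma\equiv1$. For $\sigma,\sigma'>0$ define
\[
\Psi(\sigma,\sigma')=\sigma^{r+1}(\sigma')^{1-r}-(r+1)\sigma+(r-1)\sigma'+1 .
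\]

\begin{lemma}\label{convex}
We have $\Psi\ge0$, and $|\sigma-1|\le\epsilon+C_\epsilon\Psi(\sigma,\sigma')$ for every $\epsilon>0$.
\end{lemma}
\begin{proof}
Put $h=\sigma^{(r+1)/2}(\sigma')^{(1-r)/2}=\sigma'(\sigma/\sigma')^{(r+1)/2}$. This is a positive convex function, so $h^2$ and $\Psi$ are convex. Moreover,
\[
\Psi=(h-1)^2+\big(2h-(r+1)\sigma+(r-1)\sigma'\big).
\]
By Bernoulli's inequality the second term is nonnegative, and it vanishes only if $\sigma=\sigma'$. Thus $(1,1)$ is the only zero of $\Psi$. By convexity, $\Psi$ grows at least linearly outside any neighborhood of this point.
\end{proof}

Define the first defect by
\begin{equation}\label{D1}
D_1(t)=\frac{\E[t,\alpha(t)]}{L^2}-\frac{rW}L+\frac r{2(r+1)} .
\end{equation}

\begin{proposition}\label{static}
For large $t$ we have $W\le C\sqrt t$ and $\Pi[t,\alpha(t)]\ge cL^{1-r}$. Moreover,
\begin{align}
D_1&\ge\frac{r(r+1)}2\Big(\frac WL-\frac1{r+1}\Big)^2-Ct^{-1/2},\label{D1a}\\
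D_1&\ge r\iint_{0<\xi'<\xi<1}\Big(\frac{\xi'}\xi\Big)^r\Psi\big(\sigma(\xi),\sigma(\xi')\big)\,d\xi'd\xi-Ct^{-1/2}.\label{D1b}
\end{align}
\end{proposition}
\begin{proof}
Let $\hat W=\int_{x_0}^{x_1}\xi^rdx=L\int_0^1\xi^r\sigma\,d\xi$. Extend $\xi$ by $0$ to the left of $x_0$ and by $1$ to the right of $x_1$. Propositions~\ref{rear} and~\ref{cut} give $|\xi^2-G/M|\le Ct^{-2}$. Since $r>1$, it follows that $|\xi^r-(G/M)^{r/2}|\le Ct^{-1}$. We use this on $[-t,X]$. On $(-\infty,-t)$ we use $\xi^2\le2G/M$ and \eqref{tail}. As $X-x_1\le C$, we obtain $|\hat W-W|\le C$.

Put $\mathcal I=r\iint_{x_0<x'<x<x_1}(m(x')/m(x))^r\,dx'dx$. By \eqref{PR}, \eqref{dE} and Proposition~\ref{rear},
\begin{equation}\label{EI}
\E[t,\alpha(t)]\ge\mathcal I-C\sqrt t .
\end{equation}
At fixed time $m$ is proportional to $\xi/\sigma$. Therefore
\[
\frac{\mathcal I}{L^2}=r\iint_{\xi'<\xi}\Big(\frac{\xi'}\xi\Big)^r\sigma(\xi)^{r+1}\sigma(\xi')^{1-r}\,d\xi'd\xi .
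\]
The weight has marginals
\[
\int_0^\xi\Big(\frac{\xi'}\xi\Big)^rd\xi'=\frac\xi{r+1},\qquad \int_{\xi'}^1\Big(\frac{\xi'}\xi\Big)^rd\xi=\frac{\xi'-(\xi')^r}{r-1}.
\]
Inserting the definition of $\Psi$, we get the identity
\begin{equation}\label{ident}
\frac{\mathcal I}{L^2}=\frac{r\hat W}L-\frac r{2(r+1)}+r\iint_{\xi'<\xi}\Big(\frac{\xi'}\xi\Big)^r\Psi\,d\xi'd\xi .
\end{equation}
Together with \eqref{EI}, this proves \eqref{D1b}.

Identity \eqref{ident} remains true if $L$ is replaced, here and in \eqref{xi}, by any positive number. The choice $(r+1)\hat W$ gives $\mathcal I\ge\frac12r(r+1)\hat W^2$. Since $\dot\E[t,a_1]$ is bounded, $\E[t,\alpha(t)]\le\E[t,a_1]\le Ct$. Hence $W\le C\sqrt t$, and \eqref{D1a} follows.

Finally, the set $\{x\le x_1:G\ge M/2\}$ has length at most $2^{r/2}W\le CL$ and carries mass at least $M/4$. H\"older's inequality and $P\ge m^r$ give the bound on $\Pi$.
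\end{proof}

\subsection{The flux of momentum}

Put $\nu=\min(1,r/2)\in(\frac12,1]$ and $\delta=(2\nu-1)/8\in(0,\frac18]$.

\begin{proposition}\label{speed}
For large $t$ there is a locally absolutely continuous function $Z(t)$ such that
\begin{equation}\label{Z}
|X-W-Z|\le Ct^{1/2-\delta}
\end{equation}
and, almost everywhere,
\begin{equation}\label{D2}
D_2(t):=\frac{t}{L}\,Z'-\frac r{r+1}+\frac{rW}{2L}\ge-Ct^{-\delta}.
\end{equation}
\end{proposition}
\begin{proof}
On the time interval $[2^i,2^{i+1}]$ take $\ell=2^{i\delta}$ and $\zeta=(G_\ell/M)^{1/2}$. Set
\[
Y=\int_\R\big(\mathbf 1_{x>0}-(G/M)^{r/2}\big)dx,\qquad Y_\ell=\int_\R(\mathbf 1_{x>0}-\zeta^r)\,dx .
\]
By \eqref{tail} and Proposition~\ref{front}, $Y=X-W+O(1)$. We next claim that
\begin{equation}\label{moll}
\int_\R|\zeta^r-(G/M)^{r/2}|\,dx\le Ct^{1/2-\delta}.
\end{equation}
The region $|x|\ge(2M+2)t$ contributes $O(1)$, by \eqref{tail} and the exponential decay of $\phi_\ell$. On the remaining interval we use the $\nu$-H\"older continuity of $s^{r/2}$ on $[0,1]$ and the bound $\|G_\ell-G\|_{L^1}\le M\ell$. Its contribution is at most $C\ell^\nu t^{1-\nu}\le Ct^{1/2-\delta}$, which proves \eqref{moll}.

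By Lemma~\ref{HJ}, $-\partial_t\zeta^r\ge2rMc_\ell\,\zeta^r\zeta_x^2\ge0$. Tonelli's theorem shows that $Y_\ell$ is absolutely continuous. Put $\tilde X=X+t^{1/4}$. Using $\zeta_x^2\ge2\zeta_x/L-1/L^2$ on $(-\infty,\tilde X)$, we find
\[
Y_\ell'\ge2rMc_\ell\Big(\frac{2\,\zeta(t,\tilde X)^{r+1}}{(r+1)L}-\frac1{L^2}\int_{-\infty}^{\tilde X}\zeta^rdx\Big).
\]
Here $1-\zeta(t,\tilde X)^2\le F(t,X)/M+e^{-t^{1/4}/\ell}\le Ct^{-2}$. The last integral is $W+O(t^{1/2-\delta})$ by \eqref{moll}. Also $2Mc_\ell=\frac{L^2}{2t}(1+O(t^{-\delta}))$ and $W\le CL$. Thus
\[
Y_\ell'\ge\frac rt\Big(\frac L{r+1}-\frac W2\Big)-Ct^{-1/2-\delta}.
\]
On $[2^i,2^{i+1}]$, let $Z$ be $Y_\ell$ plus the affine function which makes $Z=Y$ at both endpoints. By \eqref{moll}, this correction is $O(t^{1/2-\delta})$ and has slope $O(t^{-1/2-\delta})$. The resulting function is continuous and satisfies \eqref{Z} and \eqref{D2}.
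\end{proof}

\section{Contribution from the cliff}\label{s5}

As the cut moves backward through the labels, it leaves part of $\E$ in the cliff. The following functional accounts for this loss with the sharp constant. Put $k=r/(r-1)$ and
\[
\HH[t,a]=\frac{\E}{L^2}+\frac{2k(q+\theta)}L+\frac{k^2}r\log\Pi .
\]

\begin{lemma}\label{mono}
The function $\HH$ is nondecreasing in the label.
\end{lemma}
\begin{proof}
By \eqref{dE}, the inequality of arithmetic and geometric means, and \eqref{PR},
\[
\HH_x=\frac{r\Pi R}{L^2}+\frac{k^2P}{r\Pi}+\frac{2k}L(1+\theta_x)\ge\frac{2k}L\Big(\sqrt{1+\theta_x^2}+1+\theta_x\Big)>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{lyap}
For some $t_1>0$,
\[
\int_{t_1}^\infty\big(|D_1|+|D_2|\big)\frac{dt}t<\infty .
\]
\end{proposition}
\begin{proof}
Consider
\[
\mathcal L(t)=\HH[t,\alpha(t)]-\frac{2kZ}L+k\log L .
\]
We first show that $\mathcal L$ is bounded below. By \eqref{EI}, $\E[t,\alpha(t)]\ge-C\sqrt t$. By \eqref{atcut} and \eqref{Z}, at the cut we have $q+\theta-Z\ge W-Ct^{1/2-\delta}\ge-Ct^{1/2-\delta}$. By Proposition~\ref{static} and $k(r-1)=r$, we have $\frac{k^2}r\log\Pi\ge-k\log L-C$. Hence $\mathcal L\ge-C$.

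Since $tL'=L/2$,
\[
t\dot\HH=\frac{t\dot\E}{L^2}-\frac\E{L^2}+\frac{2ktA}L-\frac{k(q+\theta)}L+\frac{k^2t}r\frac{\dot\Pi}\Pi .
\]
We evaluate this at the cut, using \eqref{atcut}. There $|u_x|\le u\le e^{X-q}u(t,X)\le CX'$. Hence \eqref{dE} gives
\[
\frac{t\dot\E}{L^2}\le\frac1{1-b^2}+CX'+Ct^{-2}.
\]
Furthermore, $A\le Ct^{-2}$, $q+\theta\ge X-C\log t$, and $t|\dot\Pi|/\Pi\le Ct^{-1}$ by Proposition~\ref{static}. As $b^2=r^{-2}$, we obtain
\begin{equation}\label{Hdot}
t\dot\HH[t,\alpha(t)]\le\frac{r^2}{r^2-1}-\frac{\E[t,\alpha(t)]}{L^2}-\frac{kX}L+CX'+Ct^{-\delta}.
\end{equation}
On the other hand, the definition of $D_2$ gives
\begin{equation}\label{Zdot}
t\frac d{dt}\Big(k\log L-\frac{2kZ}L\Big)=\frac k2+\frac{kZ}L-2kD_2-\frac{2kr}{r+1}+\frac{krW}L .
\end{equation}
Add \eqref{Hdot} and \eqref{Zdot}, and replace $X-Z$ by $W$ using \eqref{Z}. The coefficient of $W/L$ is $k(r-1)=r$. The constant term is
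\[
\frac{r^2}{r^2-1}+\frac r{2(r-1)}-\frac{2r^2}{r^2-1}=-\frac r{2(r+1)} .
\]
These are exactly the coefficients in $-D_1$. Thus the sum is at most $-D_1-2kD_2+CX'+Ct^{-\delta}$. By \eqref{D1a} and \eqref{D2}, $D_i\ge|D_i|-Ct^{-\delta}$ for $i=1,2$. Lemma~\ref{mono} and \eqref{chain} now yield
\begin{equation}\label{pre}
\int_{t_1}^T\big(|D_1|+2k|D_2|\big)\frac{dt}t\le\mathcal L(t_1)+C+C\int_{t_1}^TX'\frac{dt}t ,
\end{equation}
with $C$ independent of the large times $t_1<T$.

It remains to absorb the last integral. We have $|X-Z|\le C\sqrt t$ and $|Z'|\le Ct^{-1/2}(1+|D_2|)$. Integrating the term with $X-Z$ by parts, we get
\[
\int_{t_1}^TX'\frac{dt}t\le C+Ct_1^{-1/2}\int_{t_1}^T|D_2|\frac{dt}t .
\]
For large fixed $t_1$, the final term is absorbed by the left side of \eqref{pre}. Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Long-time asymptotic behavior}\label{s6}

We now locate the cliff and identify the profile behind it.

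\medskip
\noindent$\blacktriangleright$ {\bf For $b\neq0$.} By \eqref{D1a} and Proposition~\ref{lyap}, the function $W/L-1/(r+1)$ is in $L^2(dt/t)$ near infinity. Hence \eqref{D2} takes the form
\[
Z'=\frac Lt\Big(\frac r{2(r+1)}+e(t)\Big),\qquad e\in L^1(dt/t)+L^2(dt/t).
\]
As $T\to\infty$, the weight $\mathbf 1_{t<T}L(t)/L(T)$ tends to zero pointwise and stays bounded in $L^\infty$ and in $L^2(dt/t)$. Integration therefore gives
\begin{equation}\label{Zlim}
Z/L\to r/(r+1).
\end{equation}

Fix a small $\epsilon>0$. For large $t$, Proposition~\ref{lyap} provides times $t'\in[(1-\epsilon)t,t]$ and $t''\in[t,(1+\epsilon)t]$ at which $|D_1|\le\epsilon$. At these times $|X/L-1|\le C\sqrt\epsilon$, by \eqref{D1a}, \eqref{Z} and \eqref{Zlim}. Since $X$ is increasing and $\epsilon$ is arbitrary,
\begin{equation}\label{Xlim}
X/L\to1,\qquad W/L\to1/(r+1).
\end{equation}
Along the cut we have $\dot\E\le C$, so \eqref{chain} gives $\E[t,\alpha(t)]\le\E[t',\alpha(t')]+C\epsilon t$. With \eqref{Xlim} and $|D_1(t')|\le\epsilon$, this shows that $\limsup_{t\to\infty}D_1(t)\le0$. Now \eqref{D1b} and Lemma~\ref{convex} imply
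\[
\int_0^1\xi\,|\sigma(\xi)-1|\,d\xi\to0 .
\]
Since $x_1/L\to1$ and $x(\xi)=x_1-L\int_\xi^1\sigma$, it follows that $x(\xi)/L\to\xi$ for each $\xi\in(0,1)$.

Put $\hat M=G(t,x_1)-G(t,x_0)$, so that $\hat M\to M$. On $[x_0,x_1]$ we have $m=2\hat M\xi/(L\sigma)$, while $N=2Mx/L^2$ on $[0,L]$. Therefore $N/m\to1$ in measure as a function of $\xi\in(0,1)$, and
\[
\int_\R\min(m,N)\,dx\ge\int_0^1\min(1,N/m)\,2\hat M\xi\,d\xi\to M .
\]
Both $m$ and $N$ have mass $M$, so $\|m-N\|_{L^1}\to0$.

\medskip
\noindent$\blacktriangleright$ {\bf For $b=0$.} Here $m[t,a]=m_0(a)$, and a direct argument suffices. By Proposition~\ref{front}, $G_\ell(t,X+t^{1/4})\to M$ for each fixed $\ell$. Then \eqref{hl} gives
\[
\liminf_{t\to\infty}X^2/t\ge4c_\ell\big(M-G_\ell(0,x_*)\big).
\]
Letting $x_*\to-\infty$ and then $\ell\to\infty$, we get $\liminf X/L\ge1$.

For $a\le a_0$, monotonicity of $m_0$ gives $B[t,a]\le m_0(a)$. By \eqref{lag},
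\[
e^{-q}q_a\ge e^{-a-tm_0(a)}.
\]
For $a\le a_0-1/t$, integrate this inequality over the labels in $[a,a+1/t]$. Since $m_0$ is Lipschitz, we obtain $e^{-q(t,a)}\ge ct^{-1}e^{-a_0-tm_0(a)}$, that is,
\[
q(t,a)\le t\,m[t,a]+\log t+C .
\]
On the labels in $[a_0-1/t,a_1]$ we have $m\ge c$. Consequently,
\[
m(t,x)\ge\min\Big(c,\ \frac{x-\log t-C}t\Big)\qquad(x\le X(t)).
\]
Conservation of mass now forces $\limsup X/L\le1$, so $X/L\to1$. The same bound gives $\int(N-m)_+dx\to0$, and again $\|m-N\|_{L^1}\to0$.

\medskip
\noindent$\blacktriangleright$ {\bf The velocity, for all $-1<b<1$.} We have $u=\phi_1*m$, and the total variation of $N$ is $O(t^{-1/2})$. Hence
\[
\|u-N\|_{L^1}\le\|m-N\|_{L^1}+Ct^{-1/2}\to0 .
\]
For $x\ge X$, the integral formulas for $A$ and $B$ give
\[
0\le A(t,x)\le F(t,X),\qquad 0\le B(t,x)-B(t,X)e^{-(x-X)}\le F(t,X).
\]
Since $u=(A+B)/2$ and $u(t,X)=X'$, Proposition~\ref{front} identifies the profile ahead of $X$.

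\medskip
We have proved the following theorem.

\begin{theorem}\label{main}
Let $-1<b<1$. Let $u$ be the solution of \eqref{eq} whose initial momentum $m_0$ satisfies {\rm(H)}, and let $M=\int_\R m_0\,dx$. Then the following hold as $t\to+\infty$.
\begin{itemize}
\item[{\rm(i)}] {\rm Ramp.} With $N(t,x)=\dfrac x{(1+b)t}$ for $0\le x\le\sqrt{2(1+b)Mt}$, and $N=0$ elsewhere,
\[
\|u(t)-N(t)\|_{L^1(\R)}+\|m(t)-N(t)\|_{L^1(\R)}\to0 .
\]
\item[{\rm(ii)}] {\rm Cliff.} There is a characteristic $X(t)$ such that
\[
X(t)=\sqrt{2(1+b)Mt}\,\big(1+o(1)\big)
\]
and, for every $j>0$,
\[
\int_{X(t)}^\infty m\,dx+\sup_{x\ge X(t)}\big|u(t,x)-X'(t)e^{-(x-X(t))}\big|=O(t^{-j}).
\]
\end{itemize}
\end{theorem}

The limit depends on the data only through $M$. Some regularity of the momentum is necessary, since a peakon keeps its shape for every $b$. For $b=0$ even the bounded momentum $\mathbf 1_{[0,1]}$ gives a traveling wave, because its two ends have the same velocity. The theorem gives no rate in (i) and does not describe the layer immediately behind $X(t)$. Momenta which change sign or have interior zeros are not covered.

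\end{document}
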